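\documentclass[aps,twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}

\begin{document}
\title{Quantum thermalization and anti-thermalization of an arbitrarily
long chain of coupled two-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which chains of $N$ coupled two-level systems
(TLSs) are thermalized by weakly coupled heat baths, for every $N$ and
for site-dependent energy separations and couplings. For an XX chain
between two independent heat baths at different temperatures, we prove
that each spectrum is shared by exactly one chain whose steady state is
a Gibbs state, and we construct this chain. Its heat current stays finite
as $N$ grows. For the spectrum of a uniform chain, it is uniform up to
corrections that decay exponentially away from the ends. For an XX chain
in a common heat bath, and for XXZ chains with all but two values of the
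anisotropy, we classify all cases of anti-thermalization. There are
exactly three: mirror-symmetric chains, chains with mirror-antisymmetric
couplings, and one exceptional family that exists only for four TLSs and
needs no spatial symmetry. Every other chain is thermalized from every
initial state. We also give the long-time state in the three cases.
\end{abstract}
\maketitle

\section{Introduction}

An open system with Hamiltonian $H$ is thermalized when every initial
state evolves to the Gibbs state
$\rho_{th}(T)=e^{-H/T}/\text{Tr}\,e^{-H/T}$~\cite{Breuer}. For a
composite system this can fail in two ways. Its parts may be in contact
with independent heat baths (IHBs) at different temperatures, so that
different transitions acquire different effective temperatures. They may
also share a common heat bath (CHB), in which case interference can
protect part of the initial information.

Liao, Huang, and Kuang~\cite{Liao} examined both situations for two
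coupled two-level systems (TLSs). With two IHBs, they found that the pair
reaches a Gibbs state of intermediate temperature at a special detuning.
With a CHB, they found thermalization except at resonance, where a dark
state causes anti-thermalization. Later studies treat the Jaynes-Cummings
model~\cite{Fan}, two atoms with unequal couplings to a
CHB~\cite{TwoAtom}, and three qubits of which two share a
bath~\cite{ThreeQubit}.

For longer chains the known results are partial. The steady state of an
XX chain between two IHBs was obtained by Benatti \textit{et
al.}~\cite{Benatti} for uniform chains and by Bernard \textit{et
al.}~\cite{Bernard} for inhomogeneous ones. These works identify it with a
Gibbs state when the bath temperatures are equal. For a CHB, the criterion
of Spohn and Frigerio~\cite{Frigerio} reduces the problem to finding all
operators that commute with the Hamiltonian and the collective coupling
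operators. The closest results on this algebraic problem come from the
theory of global quantum control. Hu \textit{et al.}~\cite{Hu} showed that
reflection is the only obstruction to controlling a chain with
\textit{uniform} Ising couplings, and Mao \textit{et al.}~\cite{Mao}
treated almost all graphs. Neither result covers all inhomogeneous chains.
Nor can the answer be read off from the geometry: Gargiulo \textit{et
al.}~\cite{Gargiulo} found graphs that have no automorphisms and still
have conserved quantities.

Two questions therefore remain. (i) Can baths at different temperatures
thermalize a chain of any length, and which chains do they thermalize?
(ii) Which chains escape thermalization by a CHB? In this paper we answer
both within the weak-coupling master equation used in Ref.~\cite{Liao}.

In the IHB case, thermalization requires $N$ mode temperatures to
coincide. We reduce these conditions to a single monotone equation. It
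follows that each spectrum belongs to exactly one thermalized chain. We
then describe this chain for large $N$ and bound the temperatures of its
individual TLSs.

In the CHB case, the collective coupling prevents a free-fermion solution,
even for an XX chain. Nevertheless, we find all conserved quantities for
arbitrary inhomogeneous parameters, also in the presence of an Ising
interaction. Anti-thermalization occurs in two infinite families and in
one exceptional family with $N=4$. The main step is to show that a
rotation group attached to the chain is transitive on a sphere, so that
the classification of such groups applies.

Section~\ref{Sec:2} introduces the models. Sections~\ref{Sec:3}
and~\ref{Sec:4} treat the IHB and CHB cases, and Sec.~\ref{Sec:5} contains
our conclusions. The longest derivation for each case is given in
Appendices~\ref{appA} and~\ref{appB}, respectively.

\section{\label{Sec:2}Physical models and Hamiltonians}

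We consider $N\geq2$ TLSs with the Hamiltonian ($\hbar=k_B=1$)
\begin{align}
H={}&\sum_{l=1}^{N}\frac{\omega_l}{2}\sigma_l^z
+\sum_{l=1}^{N-1}\xi_l\Big(\sigma_l^+\sigma_{l+1}^-
+\sigma_l^-\sigma_{l+1}^+\nonumber\\
&\hspace{2.8cm}+\frac{\Delta}{2}\sigma_l^z\sigma_{l+1}^z\Big),
\label{H}
\end{align}
where the couplings $\xi_l$ are real and nonzero. The XX chain has
$\Delta=0$, and for $N=2$ it is the model of Ref.~\cite{Liao}. We write
$\bar l=N+1-l$ for the mirror image of site $l$, and
$m=\lfloor N/2\rfloor$. The state in which only TLS $l$ is excited is
$|l\rangle$.

Each bath $\alpha$ consists of harmonic oscillators at a temperature
$T_\alpha>0$. It couples to the chain through
$\sum_j\kappa_{\alpha j}(a_{\alpha j}^\dag L_\alpha+L_\alpha^\dag
a_{\alpha j})$, with
\begin{align}
\text{IHB:}&\quad L_1=\sigma_1^-,\quad L_2=\sigma_N^-,\nonumber\\
\text{CHB:}&\quad L=\sum_l g_l\sigma_l^-,\quad g_l>0.
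\end{align}
Let $L_\alpha(\nu)$ be the part of $L_\alpha$ that lowers the energy of
the chain by $\nu$. With Lamb shifts omitted, the secular Born-Markov
master equation is~\cite{Breuer,Davies}
\begin{align}
\dot\rho={}&i[\rho,H]+\sum_{\alpha,\nu}\gamma_\alpha(\nu)
\big\{[\bar n(\nu,T_\alpha)+1]\mathcal D[L_\alpha(\nu)]\rho\nonumber\\
&+\bar n(\nu,T_\alpha)\mathcal D[L_\alpha(\nu)^\dag]\rho\big\}
\equiv\mathcal L\rho.
\label{ME}
\end{align}
Here $\mathcal D[V]\rho=2V\rho V^\dag-V^\dag V\rho-\rho V^\dag V$ and
$\bar n(\nu,T)=1/(e^{\nu/T}-1)$. As in Ref.~\cite{Liao}, we assume that
$\nu>0$ and $\gamma_\alpha(\nu)>0$ whenever $L_\alpha(\nu)\neq0$. The first
condition always holds after a large enough common constant is added to
the $\omega_l$.

We need two general facts about Eq.~(\ref{ME}). First, if
$V\rho=x\rho V$ with $x>0$, then
\begin{equation}
\mathcal D[V]\rho=2(xVV^\dag-V^\dag V)\rho=-x\,\mathcal D[V^\dag]\rho.
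\label{balance}
\end{equation}

The second fact is a version of Frigerio's criterion~\cite{Frigerio}. Let
$\mathcal C$ be the set of operators that commute with $H$ and with all
$L_\alpha$ and $L_\alpha^\dag$. Suppose that $\mathcal C$ is spanned by
mutually orthogonal projectors $\Pi_a$ of pairwise different ranks, and
that an invertible steady state $\rho_*$ commutes with them. Then
\begin{equation}
\lim_{t\to\infty}\rho(t)=\sum_a\text{Tr}[\Pi_a\rho(0)]\,
\frac{\Pi_a\rho_*}{\text{Tr}(\Pi_a\rho_*)}.
\label{limit}
\end{equation}

To prove this, absorb the rates into the jump operators $V$, and let
$\mathcal L^\dag X=i\mu X$ with $\mu$ real. A direct calculation gives
$\mathcal L^\dag(X^\dag X)=2\sum_V[V,X]^\dag[V,X]$. Taking the trace with
$\rho_*$ shows that $[V,X]=0$ for all $V$, and hence $[H,X]=\mu X$. The
same relations hold for $Y=\Pi_aX\Pi_b$. Thus $Y^\dag Y$ and $YY^\dag$ lie
in $\mathcal C$ and are multiples of $\Pi_b$ and $\Pi_a$. If $Y\neq0$, the
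two ranks agree, so $a=b$ and $Y^\dag Y=YY^\dag$. Then
$\mu\,\text{Tr}\,Y^\dag Y=\text{Tr}\,Y^\dag[H,Y]=0$. Zero is therefore the
only eigenvalue of $\mathcal L^\dag$ on the imaginary axis, and its
eigenspace is $\mathcal C$. Since $e^{t\mathcal L^\dag}$ is bounded, it
converges to a projection onto $\mathcal C$. Each $\Pi_a\rho_*$ is
stationary, which fixes this projection and gives Eq.~(\ref{limit}).

\section{\label{Sec:3}Quantum thermalization of a TLS chain connected
with two IHBs}

In this section $\Delta=0$ and $T_1>T_2$. Conjugation with the operators
$\sigma_l^z$ changes the signs of the $\xi_l$ without affecting the
dynamics, so we take $\xi_l>0$.

\subsection{Equations of motion and steady-state solutions}

Let $h$ be the symmetric tridiagonal matrix with diagonal entries
$\omega_l$ and off-diagonal entries $\xi_l$. Its eigenvalues
$\varepsilon_1>\dots>\varepsilon_N$ are simple, and we denote its real
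normalized eigenvectors by $\phi_k$. The $(1,N)$ entry of $(z-h)^{-1}$ is
$\prod_l\xi_l/\det(z-h)$. Its residues give
\begin{equation}
\phi_k(1)\phi_k(N)=\frac{\prod_l\xi_l}
{\prod_{j\neq k}(\varepsilon_k-\varepsilon_j)}.
\label{ends}
\end{equation}
In particular, the weights $a_k=\phi_k(1)^2$ and $b_k=\phi_k(N)^2$ are
positive. They satisfy $\sum_ka_k=\sum_kb_k=1$.

The Jordan-Wigner transformation gives
$H=\sum_k\varepsilon_k\eta_k^\dag\eta_k$ up to a constant, with fermionic
modes $\eta_k$. It also gives $L_1(\varepsilon_k)=\phi_k(1)\eta_k$ and
$L_2(\varepsilon_k)=\phi_k(N)\mathcal P\eta_k$, where $\mathcal P$ is the
fermion parity. Our assumption on the frequencies thus reads
$\varepsilon_N>0$. By Eq.~(\ref{balance}), the state
\begin{equation}
\rho_{ss}\propto\exp\Big(-\sum_k
\frac{\varepsilon_k}{\Theta_k}\eta_k^\dag\eta_k\Big)
\label{ss}
\end{equation}
is stationary when the mode temperatures $\Theta_k$ obey
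\begin{equation}
\bar n(\varepsilon_k,\Theta_k)=
\frac{\gamma_1a_k\bar n(\varepsilon_k,T_1)
+\gamma_2b_k\bar n(\varepsilon_k,T_2)}{\gamma_1a_k+\gamma_2b_k},
\label{Theta}
\end{equation}
with the rates evaluated at $\varepsilon_k$. Only constants commute with
all $\eta_k$ and $\eta_k^\dag$, so every initial state converges to
$\rho_{ss}$. This is the steady state of Refs.~\cite{Benatti,Bernard}.

\subsection{Quantum thermalization in eigenstate representation}

The chain is thermalized at temperature $T$ precisely when $\Theta_k=T$
for all $k$. By Eq.~(\ref{Theta}), this means that $T_2<T<T_1$ and
$a_k/b_k=r_k\equiv r(\varepsilon_k,T)$, where
\begin{equation}
r(\varepsilon,T)=\frac{\gamma_2(\varepsilon)}{\gamma_1(\varepsilon)}\,
\frac{\bar n(\varepsilon,T)-\bar n(\varepsilon,T_2)}
{\bar n(\varepsilon,T_1)-\bar n(\varepsilon,T)}.
\label{r}
\end{equation}
Thermalization thus fixes the ratios $a_k/b_k$. The spectrum fixes the
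products $a_kb_k$ up to a common factor, through Eq.~(\ref{ends}). With
$w_k=\prod_{j\neq k}|\varepsilon_k-\varepsilon_j|^{-1}$ and
$\Xi=\prod_l\xi_l$, we obtain
\begin{equation}
a_k=\Xi\,w_k\,r_k^{1/2},\qquad b_k=\Xi\,w_k\,r_k^{-1/2}.
\label{ab}
\end{equation}
Both sets of weights sum to one, so
\begin{equation}
\sum_{k=1}^Nw_k\left[r(\varepsilon_k,T)^{1/2}
-r(\varepsilon_k,T)^{-1/2}\right]=0.
\label{Teq}
\end{equation}

As $T$ goes from $T_2$ to $T_1$, each $r_k$ increases strictly from $0$ to
$\infty$. Hence Eq.~(\ref{Teq}) has exactly one root in $(T_2,T_1)$.
Equation~(\ref{ab}) and normalization then determine the $a_k$.

We now use the inverse spectral theorem for Jacobi
matrices~\cite{deBoor}. Given distinct real $\varepsilon_k$ and positive
$a_k$ with unit sum, exactly one $h$ with $\xi_l>0$ has these eigenvalues
and weights. Its entries are the coefficients of the recurrence
\begin{equation}
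\varepsilon\,\pi_{l}=\xi_l\pi_{l+1}+\omega_l\pi_{l}+\xi_{l-1}\pi_{l-1}
\label{rec}
\end{equation}
at the points $\varepsilon=\varepsilon_k$. Here $\xi_0=\xi_N=0$, and the
$\pi_l$ are the polynomials of degree $l-1$, with positive leading
coefficients, that are orthonormal for the weights $a_k$.

This proves uniqueness. For existence, take the matrix $h$ just
constructed. Equation~(\ref{ends}) gives
$b_k\propto w_k^2/a_k\propto w_kr_k^{-1/2}$. By Eq.~(\ref{Teq}), the
normalization constants of $a_k$ and $b_k$ are equal. Hence $a_k/b_k=r_k$,
and we have our first result.

\textit{For any $T_1>T_2>0$, any positive rates, and any $N$ distinct
positive mode energies, exactly one chain with $\xi_l>0$ has these mode
energies and is thermalized by the two IHBs. Its temperature is the root
of Eq.~(\ref{Teq}), and its parameters follow from Eqs.~(\ref{ab})
and~(\ref{rec}).}

For $N=2$, Eq.~(\ref{Teq}) becomes $r_1r_2=1$, and the special detuning
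observed in Ref.~\cite{Liao} is
$\omega_1-\omega_2=(\varepsilon_1-\varepsilon_2)(r_1-1)/(r_1+1)$.

\subsection{\label{long}Quantum thermalization of long chains}

One might suspect that a long thermalized chain is almost decoupled from
one of its baths, or that it must be strongly inhomogeneous. We show that
neither is the case.

Let the mode energies lie in a fixed closed band of positive energies, on
which $\gamma_1$ and $\gamma_2$ are continuous and positive. The function
$r(\varepsilon,T)$ tends to $0$ as $T\to T_2$ and to $\infty$ as
$T\to T_1$, uniformly on the band. Equation~(\ref{Teq}) requires
$\min_kr_k\leq1\leq\max_kr_k$. Therefore $T$ lies in a closed interval
$\mathcal T\subset(T_2,T_1)$ that does not depend on $N$. From
Eq.~(\ref{ME}), the heat current supplied by the hot bath is
\begin{equation}
2\sum_ka_k\varepsilon_k\gamma_1(\varepsilon_k)
[\bar n(\varepsilon_k,T_1)-\bar n(\varepsilon_k,T)]
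\tanh\frac{\varepsilon_k}{2T}.
\end{equation}
This is an average, with weights $a_k$, of a positive continuous function
on a compact set. \textit{The heat current through the thermalized chain
thus has a positive lower bound independent of $N$.}

Next, take the spectrum of a uniform chain,
$\varepsilon_k=\omega+2\xi\cos[k\pi/(N+1)]$ with $\omega>2\xi>0$. Let the
rates be analytic on the band, as they are for flat or Ohmic baths. We
prove in Appendix~\ref{appA} that the thermalized chain then satisfies
\begin{equation}
|\omega_l-\omega|,\ |\xi_l-\xi|\ \leq\ C\,(q^{l}+q^{N-l}),
\label{local}
\end{equation}
where $C$ and $q<1$ do not depend on $l$ or $N$. \textit{A uniform chain
of any length can therefore be thermalized by a retuning that decays
exponentially away from its ends.}

\subsection{Quantum thermalization in bare-state representation}

For any chain in the state~(\ref{ss}), the excited population of TLS $l$
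is
\begin{equation}
p_l=\sum_k\phi_k(l)^2f(\varepsilon_k/\Theta_k),\qquad
f(x)=\frac{1}{e^x+1}.
\end{equation}
Its effective temperature is defined by
$p_l=f[\omega_l/T_{\text{eff}}(\omega_l)]$~\cite{Liao}. The function $f$ is
decreasing and strictly convex for $x>0$. Moreover,
$\sum_k\phi_k(l)^2\varepsilon_k=\omega_l$, and at least two terms of this
sum are nonzero. Jensen's inequality gives
\begin{equation}
T_{\text{eff}}(\omega_l)>\min_k\Theta_k.
\label{Jensen}
\end{equation}
Every TLS of a thermalized chain is thus hotter than the chain as a
whole. The bound also holds for $T_1=T_2$. There it corrects the
large-detuning estimate of Ref.~\cite{Liao}, which places one TLS below
the bath temperature because it omits the mixing of the eigenstates.

Reference~\cite{Liao} also observed that the TLS at the cold bath can be
the hotter one. This inversion can be arbitrarily large for any
$T_1>T_2$. Take $N=2$ and let $\omega_2\to\infty$ at fixed $\omega_1$ and
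$\xi_1$. Then $\varepsilon_2\to\omega_1$ and
$\phi_2(2)^2\sim\xi_1^2/\omega_2^2$. From $p_1\leq f(\varepsilon_2/T_1)$ we
get $\limsup T_{\text{eff}}(\omega_1)\leq T_1$. From
$p_2\geq\phi_2(2)^2f(\varepsilon_2/T_2)$ we get
$T_{\text{eff}}(\omega_2)\geq\omega_2/[2\ln(\omega_2/\xi_1)+O(1)]$, which
diverges.

\section{\label{Sec:4}Quantum thermalization of a TLS chain immersed in a
CHB}

In this section the $\xi_l$ may have either sign, and $\Delta$ is any real
number other than $1$ and $-2$. For $\Delta=0$ the results also cover real
nonzero $g_l$ of either sign, because conjugation with $\sigma_l^z$
transfers a sign from $g_l$ to the adjacent couplings.

\subsection{Conserved quantities and steady-state solutions}

The Gibbs state at the bath temperature $T$ is stationary, by
Eq.~(\ref{balance}) with $x=e^{-\nu/T}$. It remains to find the set
$\mathcal C$ of conserved quantities. Let $R$ be the reflection
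$l\leftrightarrow\bar l$, and let $\Pi_{jl}$ project TLSs $j$ and $l$ onto
their singlet. Three families of chains play a special role.

(I) \textit{Mirror-symmetric chains.} For all $l$,
\begin{equation}
\omega_l=\omega_{\bar l},\quad g_l=g_{\bar l},\quad\xi_l=\xi_{N-l}.
\end{equation}

(II) \textit{Mirror-antisymmetric chains.} Here $N\geq4$,
$\omega_l=\omega_{\bar l}$ and $g_l=g_{\bar l}$ for all $l$, and
\begin{equation}
\xi_l=-\xi_{N-l}\ \ (l<m),\qquad\xi_m=\xi_{N-m}.
\end{equation}

(III) \textit{Exceptional chains.} Here $N=4$ and
\begin{gather}
\omega_1=\omega_3,\quad\omega_2=\omega_4,\quad g_1=g_3,\quad g_2=g_4,
\nonumber\\
\xi_2=\xi_1+\xi_3.
\end{gather}

Our main result, proved in the next three subsections, is the following.

\textit{The CHB thermalizes the chain if and only if the chain belongs to
none of the families (I)--(III). More precisely, $\mathcal C$ is spanned
by the identity and one operator for each family to which the chain
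belongs: $R$ for (I), $\Pi_{\text{II}}=\prod_{l\leq m}\Pi_{l\bar l}$ for
(II), and $\Pi_{\text{III}}=\Pi_{13}\Pi_{24}$ for (III). The long-time
state is always given by Eq.~(\ref{limit}) with $\rho_*=\rho_{th}(T)$.}

The projectors to be used in Eq.~(\ref{limit}) are as follows. In family
(I) they are $(1\pm R)/2$, with ranks $2^{N-1}\pm2^{N-m-1}$. In families
(II) and (III) they are $\Pi_{\text{II}}$ or $\Pi_{\text{III}}$, of rank
at most two, and its complement. The only overlap is between (I) and
(III), for uniform $\omega_l$ and $g_l$ and couplings proportional to
$(1,2,1)$. There the projectors are $\Pi_{\text{III}}$,
$(1+R)/2-\Pi_{\text{III}}$, and $(1-R)/2$, with ranks $1$, $9$, and $6$.
The ranks differ in every case, so it suffices to prove the statement
about $\mathcal C$.

The dark states in (II) are of the rainbow type~\cite{Langlett}, and the
one in (III) rests on the cancellation known from dimerized spin
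systems~\cite{Schmidt}. Once guessed, they are easy to verify. The
substance of the result is that the list is complete.

\subsection{Algebra generated by the chain and the bath}

Let $\mathcal A$ be the algebra generated by $1$, $H$, $L$, and $L^\dag$,
so that $\mathcal C$ is its commutant. For $a=x,y,z$ we define
\begin{gather}
S^a=\sum_l\sigma_l^a,\qquad K^a=\sum_l\xi_l\sigma_l^a\sigma_{l+1}^a,
\nonumber\\
Z_\omega=\sum_l\omega_l\sigma_l^z,\qquad Z_g=\sum_lg_l\sigma_l^z.
\end{gather}
The commutator with $[L^\dag,L]=\sum_lg_l^2\sigma_l^z$ multiplies
$\sigma_l^+$ by $2g_l^2$. Hence
$\sum_lp(g_l^2)g_l\sigma_l^+\in\mathcal A$ for every polynomial $p$.
Choosing $p(g_l^2)=1/g_l$ shows that $\mathcal A$ contains the $S^a$, and
with them all global rotations.

With $K=K^x+K^y+K^z$, we have
\begin{equation}
H=\frac{\Delta+2}{6}K+\frac12Z_\omega
+\frac{\Delta-1}{2}\Big(K^z-\frac K3\Big).
\label{ranks}
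\end{equation}
The three terms transform under rotations as tensors of ranks $0$, $1$,
and $2$. Since $\mathcal A$ is invariant under rotations, it contains each
term separately. As $\Delta\neq1,-2$, it contains all $K^a$. Finally,
$L+L^\dag$ is a rotated copy of $Z_g$. Thus $\mathcal A$ is generated by
the $S^a$, $K^z$, $Z_\omega$, and $Z_g$.

The key fact is that the total spin of each mirror pair can be isolated.
\textit{For $N\neq4$ and any nonzero couplings,}
\begin{equation}
\sigma_l^a+\sigma_{\bar l}^a\in\mathcal A\qquad(l\leq m,\ a=x,y,z).
\label{key}
\end{equation}
We derive Eq.~(\ref{key}) in Appendix~\ref{appB}. For odd $N$,
subtracting these operators from $S^a$ also gives
$\sigma_{m+1}^a\in\mathcal A$.

\subsection{Quantum thermalization and anti-thermalization for $N\neq4$}

Let the string $s=(s_1,\dots,s_m)$ record whether each mirror pair is a
singlet or a triplet. The corresponding subspaces, with projectors $Q_s$,
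carry inequivalent irreducible representations of the operators just
found. By Schur's lemma, every element of $\mathcal C$ has the form
$\sum_sc(s)Q_s$. Such an operator lies in $\mathcal C$ exactly when
$c(s)=c(s')$ for all $s,s'$ connected by a nonzero block of $K^z$,
$Z_\omega$, or $Z_g$.

To find these blocks, put $\Sigma_l=\sigma_l^z+\sigma_{\bar l}^z$,
$\Lambda_l=\sigma_l^z-\sigma_{\bar l}^z$, and
$\xi_l^\pm=(\xi_l\pm\xi_{N-l})/2$. The operator $\Lambda_l$ flips $s_l$.
The operator $\Sigma_l$ preserves $s_l$, and it vanishes on the singlet
but not on the triplet. We have
\begin{align}
K^z=K_c+\frac12\sum_{l<m}\big[&\xi_l^+(\Sigma_l\Sigma_{l+1}
+\Lambda_l\Lambda_{l+1})\nonumber\\
&+\xi_l^-(\Sigma_l\Lambda_{l+1}+\Lambda_l\Sigma_{l+1})\big].
\end{align}
For even $N$, the central term $K_c=\xi_m\sigma_m^z\sigma_{m+1}^z$
preserves $s$, and $\xi_m^-=0$. For odd $N$, it is
$K_c=\sigma_{m+1}^z(\xi_m^+\Sigma_m+\xi_m^-\Lambda_m)$. Terms that flip
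only $s_l$ cannot cancel one another, because they multiply $\Lambda_l$ by
traceless operators on different TLSs. The allowed moves are therefore:

(a) If $l<m$ and $\xi_l^+\neq0$, flip both $s_l$ and $s_{l+1}$.

(b) If $l<m$ and $\xi_l^-\neq0$, flip one of $s_l$ and $s_{l+1}$ while the
other is a triplet.

(c) If $\omega_l\neq\omega_{\bar l}$ or $g_l\neq g_{\bar l}$, or if $l=m$
and $\xi_m^-\neq0$, flip $s_l$.

For each $l<m$, at least one of $\xi_l^\pm$ is nonzero. A singlet can thus
trade places with an adjacent triplet, by one move (a) or two moves (b).
Hence $c$ depends only on the number $n$ of singlets. The remaining
constraints, when the respective move is available, are
\begin{align}
\text{(a)}\quad&c(n)=c(n-2),&&2\leq n\leq m,\nonumber\\
\text{(b)}\quad&c(n)=c(n-1),&&1\leq n\leq m-1,\nonumber\\
\text{(c)}\quad&c(n)=c(n-1),&&1\leq n\leq m.
\end{align}

If (c) is available, or both (a) and (b) are, then $c$ is constant and the
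chain is thermalized. If neither (b) nor (c) is available, the chain is in
family (I), and $c$ is an arbitrary function of $(-1)^n=R$. If only (b) is
available, the chain is in family (II), and $c$ is constant except for a
free value at $n=m$. This proves the result for $N\neq4$.

\subsection{Quantum anti-thermalization in the exceptional case $N=4$}

Let $X\in\mathcal C$. It commutes with $S^z$, so it preserves the
single-excitation subspace. On this subspace $K^x+K^y$ is tridiagonal,
with $|1\rangle$ and $|4\rangle$ as cyclic vectors, and
$K^z=\sum_l\xi_l-2\,\text{diag}(d_l)$ with
\begin{equation}
(d_1,d_2,d_3,d_4)=(\xi_1,\ \xi_1+\xi_2,\ \xi_2+\xi_3,\ \xi_3).
\end{equation}
Since $\xi_2\neq0$, we have $d_1\neq d_2$ and $d_3\neq d_4$, and the
equalities $d_1=d_3$ and $d_2=d_4$ cannot both hold.

If $\xi_1\neq\xi_3$, one of the two cyclic vectors is therefore a
nondegenerate eigenvector of $K^z$. Then $X$ is a constant $\alpha$ on the
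subspace, and we set $\beta=0$. If $\xi_1=\xi_3$, then
$X|1\rangle=\alpha|1\rangle+\beta|4\rangle$, and cyclicity gives
$X=\alpha+\beta R$ on the subspace. Commutation with $Z_\omega$ and $Z_g$
allows $\beta\neq0$ only in family (I), where $R\in\mathcal C$.

In either case $Y=X-\alpha-\beta R$ lies in $\mathcal C$. Both $Y$ and
$Y^\dag$ vanish on the single-excitation subspace. By rotational
invariance, they vanish on all states of total spin $1$ or $2$. Their
ranges are thus $\mathcal A$-invariant subspaces of the spin-zero space,
which consists of the vectors
\begin{align}
&x_1(|ggee\rangle+|eegg\rangle)+x_2(|gege\rangle+|egeg\rangle)\nonumber\\
&+x_3(|geeg\rangle+|egge\rangle),\qquad x_1+x_2+x_3=0.
\end{align}

The operator $K^z$ multiplies $x_1$, $x_2$, and $x_3$ by
$\xi_1-\xi_2+\xi_3$, $-\xi_1-\xi_2-\xi_3$, and $-\xi_1+\xi_2-\xi_3$,
respectively. The last two factors differ, and a nonzero vector has at
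least two nonzero coefficients. A spin-zero eigenvector of $K^z$ therefore
exists in just two mutually exclusive cases. For $\xi_1=-\xi_3$ it is
$(1,-1,0)$, the product of singlets on $(1,4)$ and $(2,3)$. For
$\xi_2=\xi_1+\xi_3$ it is $(1,0,-1)$, the product of singlets on $(1,3)$
and $(2,4)$.

The operators $Z_\omega$ and $Z_g$ map spin zero to spin one. The
eigenvector thus spans an invariant subspace exactly when they annihilate
it, that is, when the partners in each singlet have equal $\omega_l$ and
equal $g_l$. These are the families (II) and (III). In them, $Y$ can be
any multiple of $\Pi_{\text{II}}$ or $\Pi_{\text{III}}$, respectively.
Otherwise $Y=0$. This completes the proof.

\section{\label{Sec:5}Conclusion and discussions}

We have found necessary and sufficient conditions for the thermalization
of a TLS chain of any length. Two IHBs at different temperatures
thermalize exactly one XX chain for each spectrum. A CHB thermalizes every
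chain outside three explicit families. In particular, for positive
couplings and $N\neq4$, mirror symmetry is the only cause of
anti-thermalization. The resonance condition of Ref.~\cite{Liao} is the
case $N=2$.

The argument also gives a result on global control. For $N\neq4$, suppose
that $|\xi_l|\neq|\xi_{N-l}|$ for some $l$. Appendix~\ref{appB} shows that
the closed group generated by the controls $S^z$ and $K^x$ then contains
all $e^{it\sigma_l^z}$ and $e^{it\sigma_l^x\sigma_{l+1}^x}$. Together with
global rotations, these form a universal gate set. The extra
symmetry-breaking field required for uniform chains~\cite{Hu} is then
unnecessary. Family (III) shows that this statement fails for $N=4$.

Finally, we discuss the scope of the results. The conserved projectors in
(I)--(III) commute with the full chain-bath Hamiltonian, so these chains
retain initial information at any coupling strength. The statements on
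convergence, in contrast, concern Eq.~(\ref{ME}), which applies when the
rates are small compared with the differences between transition
frequencies. In particular, the coherences that carry the heat current
along the bonds vanish in this limit and are absent from $\rho_{ss}$. We
have not estimated relaxation times. The exclusion of $\Delta=1$ is
necessary, since the total spin is then conserved for uniform $\omega_l$
and $g_l$ and arbitrary $\xi_l$. Our argument does not decide the case
$\Delta=-2$, where the first term of Eq.~(\ref{ranks}) vanishes.

\begin{widetext}
\appendix

\section{\label{appA}Derivation of Eq.~(\ref{local}) for the IHB case}

We adapt Szeg\H{o}'s asymptotic method for orthogonal
polynomials~\cite{Szego} and apply it from both ends of the chain. All
constants below are independent of $N$ and $l$. We enlarge $q<1$ finitely
many times without changing the notation.

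Put $\theta_k=k\pi/(N+1)$ and
$u(\theta)=\frac14\ln r(\omega+2\xi\cos\theta,T)$. The temperature lies in
the interval $\mathcal T$ of Sec.~\ref{long}. Hence $u$ is analytic and
uniformly bounded in a fixed strip around the real axis, and
$u=\sum_{j\geq0}u_j\cos j\theta$ with $u_j=O(q^j)$. Define
$F(z)=\sum_ju_jz^j$ and $\delta(\theta)=\sum_ju_j\sin j\theta$, so that
$F(e^{\pm i\theta})=u\pm i\delta$. By Cauchy's estimates, the real Taylor
coefficients $c_j^\pm$ of $e^{\pm F}$ are $O(q^j)$, and the $j$th Fourier
coefficient of $e^{2i\delta}$ is $O(q^{|j|})$.

Equation~(\ref{ends}) applied to the uniform chain gives
$w_k\propto\sin^2\theta_k$. We work in the eigenbasis of the thermalized
chain, with $\phi_k(1)>0$. By Eqs.~(\ref{ends}) and~(\ref{ab}), the
components of $|1\rangle$ are proportional to
$e^{u(\theta_k)}\sin\theta_k$, and those of $|N\rangle$ to
$(-1)^ke^{-u(\theta_k)}\sin\theta_k$. Applying polynomials in $h$ to these
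two vectors, we get
\begin{align}
\text{span}\{|1\rangle,\dots,|l\rangle\}
&=\text{span}\{e^{u(\theta_k)}\sin n\theta_k:1\leq n\leq l\},\nonumber\\
\text{span}\{|l\rangle,\dots,|N\rangle\}
&=\text{span}\{(-1)^ke^{-u(\theta_k)}\sin n\theta_k:1\leq n\leq\bar l\}.
\label{spans}
\end{align}

Consider the vectors $\psi_l$ with components
$\sqrt{2/(N+1)}\,\sin[l\theta_k+\delta(\theta_k)]$. Taking the imaginary
parts of $e^{il\theta-F(e^{-i\theta})}$ and
$e^{i\bar l\theta+F(e^{-i\theta})}$, and using
$l\theta_k=k\pi-\bar l\theta_k$, we find
\begin{equation}
\sin[l\theta_k+\delta(\theta_k)]
=e^{u(\theta_k)}\sum_{j\geq0}c_j^-\sin(l-j)\theta_k
=(-1)^{k+1}e^{-u(\theta_k)}\sum_{j\geq0}c_j^+\sin(\bar l-j)\theta_k.
\end{equation}
Truncate the first series at $j=l$ and the second at $j=\bar l$. This
shows that $\psi_l$ is within $O(q^l)$ of the first space in
Eq.~(\ref{spans}) and within $O(q^{\bar l})$ of the second. Therefore
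$\psi_l=\alpha_l|l\rangle+O(\zeta_l)$ in norm, where
$\zeta_l=q^l+q^{\bar l}$ and $\alpha_l$ is real. Since $\delta$ is odd and
$2\pi$-periodic,
\begin{equation}
\|\psi_l\|^2=1-\frac{1}{2N+2}\,\text{Re}\sum_{k=0}^{2N+1}
e^{2il\theta_k+2i\delta(\theta_k)}=1+O(\zeta_l).
\end{equation}
The last step holds because the sum selects the Fourier coefficients of
$e^{2i\delta}$ with index congruent to $-2l$ modulo $2N+2$. Thus
$|\alpha_l|=1+O(\zeta_l)$.

The addition formula for the sine gives the exact relation
$(h-\omega)\psi_l=\xi(\psi_{l-1}+\psi_{l+1})$, and
$\|h-\omega\|\leq2\xi$. For $1<l<N$, the components of this relation along
$|l\rangle$ and $|l+1\rangle$ are
\begin{equation}
\alpha_l(\omega_l-\omega)=O(\zeta_l),\qquad
\alpha_l\xi_l=\alpha_{l+1}\xi+O(\zeta_l).
\end{equation}
Since $\xi_l>0$, Eq.~(\ref{local}) follows whenever $\zeta_l$ is below a
fixed small constant. For the remaining sites it follows from
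$\|h-\omega\|\leq2\xi$ by enlarging $C$.

\section{\label{appB}Derivation of Eq.~(\ref{key}) for the CHB case}

By rotational invariance it suffices to take $a=z$. For $N=2$ the operator
in question is $S^z$, so we assume $N=3$ or $N\geq5$.

\textit{Reduction to a rotation group.} As is usual for the Ising chain
(see, e.g., Ref.~\cite{Matos}), we introduce the Majorana operators
$\chi_{2l-1}=(\prod_{j<l}\sigma_j^z)\sigma_l^x$ and
$\chi_{2l}=(\prod_{j<l}\sigma_j^z)\sigma_l^y$. The map
$X\mapsto\hat X=\frac14\sum_{ij}X_{ij}\chi_i\chi_j$ is the spin
representation of the real antisymmetric $2N\times2N$ matrices. Let $e_j$
be the standard basis of $\mathbb R^{2N}$, and let
$E_{i,j}=e_ie_j^T-e_je_i^T$. Then $\hat E_{2l-1,2l}=i\sigma_l^z/2$ and
$\hat E_{2l,2l+1}=i\sigma_l^x\sigma_{l+1}^x/2$. The operators $iS^z/2$ and
$iK^x/2$ correspond to
\begin{equation}
J=\sum_{l=1}^NE_{2l-1,2l},\qquad B=\sum_{l=1}^{N-1}\xi_lE_{2l,2l+1},
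\qquad J^2=-1.
\end{equation}
Let $G\subset SO(2N)$ be the closure of the group generated by all
$e^{tJ}$ and $e^{tB}$. It is compact and connected, and we denote its Lie
algebra by $\mathfrak g$. The closure of the group generated by
$e^{t\hat J}$ and $e^{t\hat B}$ lies in $\mathcal A$ and covers $G$ with a
finite kernel. Hence $\hat X\in\mathcal A$ for all $X\in\mathfrak g$. We
must show that
\begin{equation}
J_l\equiv E_{2l-1,2l}+E_{2\bar l-1,2\bar l}\in\mathfrak g\qquad(l\leq m).
\label{goal}
\end{equation}

\textit{Irreducibility.} Consider the planes
$W_j=\text{span}\{e_j,e_{2N+1-j}\}$, $j=1,\dots,N$. We have $W_1=\ker B$.
For $j<N$, the plane $W_j$ is mapped bijectively onto $W_{j+1}$ by $J$ if
$j$ is odd and by $B$ if $j$ is even. A matrix that commutes with $J$ and
$B$ therefore preserves every $W_j$ and is determined by its restriction
to $W_N$. On $W_N$, either $J$ or $B$ acts as a nonzero multiple of the
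rotation by $\pi/2$. A symmetric matrix commuting with this rotation is a
multiple of the identity. Applying this to the projector onto an invariant
subspace shows that $G$ is irreducible on $\mathbb R^{2N}$.

\textit{Subgroups acting in four dimensions.} The matrix
\begin{equation}
D=-\frac14[J,[J,B]]=\frac12(B+JBJ)
=\frac12\sum_{l=1}^{N-1}\xi_l\,(E_{2l,2l+1}+E_{2l-1,2l+2})
\end{equation}
lies in $\mathfrak g$ and anticommutes with $J$. If $X$ is an odd power of
$D$, then
\begin{equation}
[J,X]=2JX,\qquad[JX,D]=2JXD,\qquad[JXD,JD]=-2XD^2.
\end{equation}
By induction, $\mathfrak g$ contains $D^{2n+1}$, $JD^{2n+1}$, and
$JD^{2n}$ for all $n\geq0$.

The matrix $D$ is the direct sum of two antisymmetric tridiagonal
$N\times N$ matrices, on the index sequences $(1,4,5,8,\dots)$ and
$(2,3,6,7,\dots)$. Both have the off-diagonal entries $\xi_l/2\neq0$, so
they have the same \textit{simple} spectrum. Consequently $-D^2$ has $m$
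distinct positive eigenvalues $\lambda_k^2$, each with a four-dimensional
eigenspace $V_k$. For odd $N$ it also has a two-dimensional kernel $V_0$.
This holds for all nonzero couplings, which is why no genericity
assumption is needed.

The projector $P_k$ onto $V_k$ is a polynomial in $D^2$. Hence $JP_k$,
$DP_k$, and $JDP_k$ lie in $\mathfrak g$. For $k\geq1$, the matrices $J$,
$D/\lambda_k$, and $JD/\lambda_k$ act on $V_k$ as the three quaternion
units, so these elements generate a subgroup $G_k\cong SU(2)$. For odd
$N$, $JP_0$ generates a subgroup $G_0\cong SO(2)$. Each $G_k$ is
transitive on the unit sphere of $V_k$, acts trivially on $V_k^\perp$, and
contains $1-2P_k$.

\textit{Transitivity.} Let $X\in\mathfrak g$ and $j\neq k$. The part of
$X$ that is odd under conjugation by both $1-2P_j$ and $1-2P_k$ is
$P_jXP_k+P_kXP_j$, so this part also lies in $\mathfrak g$. Write
$j\sim k$ if it is nonzero for some $X$. In that case we can rescale it
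and conjugate it by $G_j$ and $G_k$. The result is an element of
$\mathfrak g$ that is supported on $V_j\oplus V_k$ and maps any chosen
unit vector of $V_j$ to any chosen unit vector of $V_k$.

Suppose that $i\sim j\sim k$ with $i\neq k$. Choose unit vectors
$v_i,v_j,v_k$ in the three spaces, and such elements $X,Y$ with
$Xv_i=v_j$ and $Yv_j=v_k$. Since $Yv_i=0$, we get $[Y,X]v_i=v_k$, so
$i\sim k$. By irreducibility the graph defined by $\sim$ is connected, and
it is therefore complete. For a unit vector $v\in V_1$, the space
$\mathfrak gv$ thus contains every $V_k$ with $k\neq1$. It also contains
$V_1\cap v^\perp$, because of $G_1$. The orbit $Gv$ is then both open and
closed in the unit sphere, so $G$ is transitive on that sphere.

We now use the theorem of Montgomery, Samelson, and Borel~\cite{MSB}. A
closed connected subgroup of $SO(n)$ that is transitive on the unit sphere
is, up to an orthogonal change of basis, one of
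\begin{gather}
SO(n),\quad U(n/2),\quad SU(n/2),\quad Sp(n/4),\quad Sp(n/4)U(1),\quad
Sp(n/4)Sp(1),\nonumber\\
G_2\ (n=7),\quad Spin(7)\ (n=8),\quad Spin(9)\ (n=16),
\end{gather}
each in its standard representation (the spin representation for the last
two). In our case $n=2N$ is even, which excludes the exceptional group in
dimension seven. The group $Spin(7)$ is excluded because $N\neq4$.

\textit{Exclusion of $Spin(9)$.} An element of its Lie algebra has the
eigenvalues $i(\pm t_1\pm t_2\pm t_3\pm t_4)$. If the element is nonzero,
at most half of these vanish, so its rank is at least $8$. But
$JP_1\in\mathfrak g$ has rank $4$.

\textit{Exclusion of the symplectic groups.} Suppose that
$G\subset Sp(m)Sp(1)$, where $N=2m$ and $m\geq3$. An element of this Lie
algebra has the eigenvalues $i(\pm t_j\pm t_0)$, $j=1,\dots,m$, with $t_0$
coming from its $\mathfrak{sp}(1)$ part. If $t_0\neq0$, its rank is at
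least $2m>4$. Hence each $JP_k$ lies in $\mathfrak{sp}(m)$, and so does
$J=\sum_kJP_k$. Write $B=B_0+cI$, where $B_0\in\mathfrak{sp}(m)$, $c$ is
real, and $I$ is an imaginary unit of the factor $Sp(1)$. Let $I'$ be
another such unit that anticommutes with $I$. Both commute with $J$ and
$B_0$.

We regard $I$ as multiplication by $i$, so that $I'$ is antiunitary. Since
$I$ commutes with $J$ and $B$, each $W_j$ is a complex line, and unit
vectors $f_j\in W_j$ form an orthonormal basis of $\mathbb C^N$. The
Hermitian matrices $\mathsf J=-IJ$ and $\mathsf B=-IB$ satisfy
\begin{equation}
I'\mathsf JI'^{-1}=-\mathsf J,\qquad I'\mathsf BI'^{-1}=2c-\mathsf B.
\label{anti}
\end{equation}
The matrix $\mathsf J$ exchanges $f_{2l-1}$ and $f_{2l}$ up to phases. The
matrix $\mathsf B$ is block diagonal. It has the entry $0$ on $f_1$, the
entry $b=\pm\xi_m\neq0$ on $f_N$, and an invertible block with zero
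diagonal on each pair $(f_{2l},f_{2l+1})$, $1\leq l<m$. Taking the trace
of the second relation in Eq.~(\ref{anti}) gives $b=2cN-b$, that is,
$2c=b/m$.

Zero is a simple eigenvalue of $\mathsf B$. Hence $2c$ is also simple,
with eigenvector $f=I'f_1$. Equation~(\ref{anti}) further gives
\begin{equation}
\langle\mathsf Jf,\mathsf B\mathsf Jf\rangle
=2c-\langle f_2,\mathsf Bf_2\rangle=\frac bm.
\label{mean}
\end{equation}
Because $2c$ is simple and differs from $0$ and $b$, the vector $f$ lies
in one block $(f_{2l},f_{2l+1})$, with both components of modulus
$1/\sqrt2$. Then $\mathsf Jf$ has components of modulus $1/\sqrt2$ on
$f_{2l-1}$ and $f_{2l+2}$, which belong to different blocks. The left side
of Eq.~(\ref{mean}) is therefore $0$ or $b/2$. This contradicts $m\geq3$.

\textit{The remaining groups.} If $G=SO(2N)$, Eq.~(\ref{goal}) is
immediate. Otherwise $G$ is $SU(N)$ or $U(N)$ for a complex structure that
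commutes with $J$ and $B$, and the $W_j$ are again complex lines. The
matrix $J_l$ is the restriction of $J$ to $W_{2l-1}\oplus W_{2l}$,
extended by zero. It is complex linear, and it is traceless because it
exchanges the two lines. Thus $J_l\in\mathfrak{su}(N)\subset\mathfrak g$,
which proves Eq.~(\ref{key}).

In the unitary case, $B$ maps $W_{2l}$ complex linearly to $W_{2l+1}$ for
$2l<N$. It therefore stretches $e_{2l}$ and $e_{2N+1-2l}$ equally, so
$|\xi_l|=|\xi_{N-l}|$. If this equality fails for some $l$, then
$G=SO(2N)$, as used in Sec.~\ref{Sec:5}.
\end{widetext}

\end{document}
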